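\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of strong hyperbolicity for $(3a:a)$-list-coloring of graphs of girth at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Hu proved that the embedded graphs of girth at least five which are critical for choosing $a$ colors from lists of size $3a$ form a strongly hyperbolic class. Their argument rests on two long precoloring extension theorems. We give a self-contained proof which needs no such theorem. It consists of one induction, in which a potential function restricts four kinds of short paths and Euler's formula does the rest.
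\end{abstract}

Thomassen proved that planar graphs of girth at least five can be colored from arbitrary lists of size three~\cite{Tho95}, and that each surface carries only finitely many minimal non-$3$-colorable graphs of this girth~\cite{Tho03}. Postle and Thomas~\cite{PT} showed that results of the latter kind follow from isoperimetric inequalities, which we now recall.

Let $G$ be a graph drawn in a surface $\Sigma$, possibly with boundary. By a \emph{region} we mean an open disk or an open cylinder $\Lambda\subset\Sigma$ bounded by closed curves which meet $G$ only in vertices. Its \emph{perimeter} is the number of times these curves pass through a vertex; as in~\cite{PT}, repeated visits are counted repeatedly. A class of embedded graphs is \emph{strongly hyperbolic} if, for some constant $c$ and for every graph of the class, each region of perimeter $k$ which contains a vertex contains at most $c(k-1)$ vertices. It is \emph{hyperbolic} if this is true for disks.

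Given lists $L(v)$ and a positive integer $a$, an \emph{$(L:a)$-coloring} selects $a$ colors from $L(v)$ for each vertex $v$, so that no color is selected at both ends of an edge. For a proper subgraph $S$ of $G$, the graph $G$ is \emph{$(a,L,S)$-critical} if, whenever $S\subseteq H\subsetneq G$, some $(L:a)$-coloring of $S$ extends to $H$ and does not extend to $G$. We give a new proof of the main result of Dvo\v{r}\'ak and Hu~\cite{DH}.

\begin{theorem}[{Dvo\v{r}\'ak and Hu~\cite[Theorem~5]{DH}}]\label{thm-main}
Let $\GG$ consist of all graphs $G$ of girth at least five, drawn in surfaces, which are $(a,L,S)$-critical for some positive integer $a$ and some assignment $L$ of lists of size at least $3a$, where $S$ is the part of $G$ lying in the boundary of the surface. The class $\GG$ is strongly hyperbolic.
\end{theorem}

By the theory of~\cite{PT}, it follows for instance that a minimal non-$(L:a)$-colorable graph with such lists, of girth at least five and Euler genus $g$, has $O(g)$ vertices. An application to the fractional chromatic number appears in~\cite{DH2}.

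For ordinary $3$-coloring, the theorem goes back to Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT}. For lists and $a=1$, hyperbolicity is due to Dvo\v{r}\'ak and Kawarabayashi~\cite{DK} and strong hyperbolicity to Postle~\cite{Pos}. Postle and Smith-Roberge~\cite{PS} observed that Postle's argument also gives hyperbolicity for correspondence coloring. The proofs in~\cite{Pos} and~\cite{DH} have two parts. A potential function excludes several configurations next to the precolored vertices, and a separate coloring theorem, for plane graphs with shortened lists on two faces, shows that one of these configurations must appear. Postle takes this theorem from~\cite{Tho03}. Its version for general $a$, together with an auxiliary theorem for one face, occupies seventeen pages of~\cite{DH}.

We dispense with the second part. The potential in~\cite{DH} contains the number of edges going to precolored vertices with coefficient $3/8$. We raise the corresponding coefficient above $1/2$. This lets us also reduce two vertices with shortened lists which have a common neighbor, except next to cutvertices. The shortened lists are then so far apart that Euler's formula gives a contradiction. The two coloring theorems of~\cite{DH} are neither used nor reproved, and our numerical constant is somewhat larger than theirs.

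Much of the first part is adapted from Postle~\cite{Pos} and the appendix of~\cite{DH}, which in turn follow the approach of~\cite{PT2}. This includes the general form of the potential, the gain obtained by splitting off a smaller critical graph (Claim~\ref{cl-spare}), and the configurations in Claims~\ref{cl-low}--\ref{cl-six}. The set $U$ below replaces their bookkeeping of relaxations. Coloring a vertex so as to spare a neighbor is a standard step, formalized by Bernshteyn and Lee~\cite{BL}. Related potentials were used for the density of critical graphs by Kostochka and Yancey~\cite{KY} and, with variable list sizes, by Bradshaw, Choi, Kostochka and Xu~\cite{BCKX}. A similar notion of irreducibility is used by Kierstead and Rabern~\cite{KR}.

Section~\ref{sec-prelim} contains two elementary lemmas. In Section~\ref{sec-pot} we prove a lower bound on the potential, and in Section~\ref{sec-hyper} we deduce Theorem~\ref{thm-main} from it.

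\section{Irreducible pairs and sparse sets}\label{sec-prelim}

Fix a positive integer $a$. Let $G$ be a graph and let $f:V(G)\to\mathbb{Z}$. The pair $(G,f)$ is \emph{choosable} if $G$ has an $(L:a)$-coloring whenever $|L(v)|\ge af(v)$ for all $v$. In particular, this holds when $G$ is null and fails when $f(v)\le 0$ for some $v$. For $C\subseteq V(G)$ and $v\notin C$, let
$$f_C(v)=f(v)-|N(v)\cap C|.$$
However $C$ is colored, at least $af_C(v)$ colors remain available at $v$. The pair $(G,f)$ is \emph{irreducible} if $G$ is non-null and $(G-C,f_C)$ is not choosable for any $C\subsetneq V(G)$, including $C=\emptyset$.

\begin{lemma}\label{lem-irr}
Let $G$ be a graph and let $f:V(G)\to\mathbb{Z}$.
\begin{itemize}
\item[(a)] If $(G,f)$ is irreducible, then so is $(G-C,f_C)$ for every $C\subsetneq V(G)$, and $\deg(v)\ge f(v)$ for every vertex $v$.
\item[(b)] If $(G,f)$ is not choosable, then $(G[A],f)$ is irreducible for some set $A\subseteq V(G)$ inducing a connected subgraph.
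\end{itemize}
\end{lemma}
\begin{proof}
The first part of (a) holds because $(f_C)_D=f_{C\cup D}$ for disjoint $C$ and $D$. For the second, take $C=V(G)\setminus\{v\}$. For (b), take $A$ minimal such that $(G[A],f)$ is not choosable. Then $G[A]$ is non-null and connected. If $C\subsetneq A$ and $(G[A]-C,f_C)$ were choosable, then we could always color $G[C]$ by minimality and extend the coloring to $G[A]$.
\end{proof}

By Euler's formula, every non-null planar graph $H$ of girth at least five (possibly a forest) satisfies
\begin{equation}\label{eq-euler}
3|E(H)|\le 5|V(H)|-5.
\end{equation}
We need a refinement. A set $Z\subseteq V(H)$ is \emph{sparse} if no two of its vertices have a common neighbor, and $H$ has no path $v_1\ldots v_6$ with $v_1,v_2,v_5,v_6\in Z$.

\begin{lemma}\label{lem-sparse}
Let $H$ be a $2$-connected plane graph of girth at least five. If a sparse set $Z$ is covered by the boundaries of $j$ faces, then
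$$9|E(H)|-15|V(H)|+7|Z|\le 15(j-2).$$
\end{lemma}
\begin{proof}
Let $K$ be a facial cycle containing $z>0$ vertices of $Z$. It splits into alternating \emph{runs} of vertices in $Z$ and \emph{gaps} of vertices outside $Z$. A run has at most two vertices and a gap has at least two. A gap with a two-vertex run on each side has at least three; if it is the same run on both sides, this holds because $|K|\ge5$. Thus a gap of size $g$ between runs of sizes $i$ and $i'$ satisfies $3g\ge 2(i+i')$. Summing over the gaps gives $3(|K|-z)\ge 4z$, that is, $3|K|\ge 7z$. The last inequality is trivial for $z=0$. Since all faces have length at least five, Euler's formula yields
$$15|V(H)|-9|E(H)|=30+\sum_{F\text{ a face}}(3|F|-15)\ge 30+7|Z|-15j,$$
as required.
\end{proof}

\section{The potential of a canvas}\label{sec-pot}

Consider a triple $T=(G,f,U)$, where $G$ is a plane graph of girth at least five, $f:V(G)\to\mathbb{Z}$ satisfies $f\le 3$, and $U\subseteq V(G)$. A vertex $v$ is an \emph{$i$-vertex} if $f(v)=i$, and it is \emph{short} if $f(v)\le 2$. We call $T$ a \emph{canvas} if
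\begin{itemize}
\item $(G,f)$ is irreducible,
\item there are faces $F_1$ and $F_2$, possibly equal, such that each short vertex is incident with at least one of them, and
\item $U$ consists of short vertices and $G[U]$ has no vertex of degree greater than one.
\end{itemize}
The set $U$ matters only in Claim~\ref{cl-222}, and it is empty in the application.

The \emph{excess} of a vertex $v$ is $x(v)=\deg(v)-f(v)$. In a canvas it is non-negative by Lemma~\ref{lem-irr}(a). We say that $v$ is \emph{low} if $x(v)=0$ and \emph{high} if $x(v)\ge1$. The \emph{excess} and the \emph{slack} of a set $C\subseteq V(G)$ are
$$x(C)=\sum_{v\in C}x(v)\qquad\text{and}\qquad\sigma(C)=\sum_{v\in C}(f(v)-1)-|E(G[C])|.$$
Its \emph{potential} is
$$p_T(C)=|C|+\eps|C\setminus U|+\alpha x(C)-\beta\sigma(C),$$
and we write $p(T)=p_T(V(G))$. We use two choices of the parameters,
$$(\eps,\alpha,\beta)=(0,2,5)\qquad\text{and}\qquad(\eps,\alpha,\beta)=\bigl(\tfrac1{20},\tfrac75,\tfrac{23}5\bigr).$$
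The first is suited to Lemma~\ref{lem-sparse}, and the second gives the isoperimetric inequality. Both satisfy $\alpha\ge1$, $4\le\beta\le5$, and
$$\alpha+\beta\ge6,\qquad \beta=3+\alpha+4\eps,\qquad 2\beta\le 8+\alpha,\qquad 3\beta=11+2\alpha.$$
We use these relations without further comment.

Let $q(T)=\sum_{v\in V(G)}(3-f(v))$. If $G$ has $n$ vertices and $e$ edges, then
\begin{equation}\label{eq-total}
x(V(G))=2e+q(T)-3n\qquad\text{and}\qquad\sigma(V(G))=2n-e-q(T).
\end{equation}
Hence the potential for the first choice of parameters, which we denote by $p^0$, is
\begin{equation}\label{eq-p0}
p^0(T)=9e-15n+7q(T).
\end{equation}
Finally, let $T/C=(G-C,f_C,U\setminus C)$. Passing to $T/C$ preserves the excess of each remaining vertex, and lowers the slack of a set $D\subseteq V(G)\setminus C$ by the number $e(C,D)$ of edges between $C$ and $D$. Therefore
\begin{equation}\label{eq-add}
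p_T(C\cup D)=p_T(C)+p_{T/C}(D).
\end{equation}

\begin{theorem}\label{thm-pot}
For both choices of the parameters, every canvas $T$ satisfies $p(T)\ge5$.
\end{theorem}
\begin{proof}
Let $T=(G,f,U)$ be a canvas with the fewest vertices for which one of the two inequalities fails, and fix parameters with $p(T)<5$. Let $V=V(G)$, and let $F_1$ and $F_2$ be as in the definition of a canvas. Smaller canvases satisfy both inequalities. In particular, by \eqref{eq-euler} and \eqref{eq-p0},
\begin{equation}\label{eq-q}
q(T')\ge3\quad\text{for every canvas $T'$ with fewer vertices than $T$.}
\end{equation}
We abbreviate $p_T(C)$ to $p(C)$, and for $B\subseteq V$ we put $r(B)=p(T/(V\setminus B))$. Thus $r(\emptyset)=0$, and $p(T)=p(C)+r(V\setminus C)$ by \eqref{eq-add}.

A set $C\subseteq V$ is \emph{anchored} if each component of $G[C]$ has a vertex incident with $F_1$ or $F_2$. In that case, every neighbor of $C$ in $G-C$ is incident with a face of $G-C$ containing $F_1$ or $F_2$. So $T/C$ is a canvas unless $C=V$, and the minimality of $T$ gives
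\begin{equation}\label{eq-gap}
r(V\setminus C)\ge5\quad\text{and}\quad p(C)<0\qquad\text{if $C$ is anchored and $\emptyset\ne C\ne V$.}
\end{equation}

\begin{claim}\label{cl-basic}
Every vertex is a $2$-vertex or a $3$-vertex, and $G$ is $2$-edge-connected.
\end{claim}
\begin{subproof}
If $f(v)\le1$, then $\{v\}$ is anchored and $p(\{v\})\ge1$, so $V=\{v\}$ by \eqref{eq-gap}. But then $f(v)\le\deg(v)=0$ and $p(T)\ge1+\beta\ge5$.

If $V$ has a partition into non-empty sets $V_1$ and $V_2$ with no edge between them, then $T/V_1$ and $T/V_2$ are canvases and $p(T)=r(V_1)+r(V_2)\ge10$. So $G$ is connected. Suppose that it has a bridge, with sides $V_1$ and $V_2$. If $V_1$ had no short vertex, then $T/V_2$ would be a canvas with $q(T/V_2)=1$, contrary to \eqref{eq-q}. Hence $V_1$ is anchored, and likewise $V_2$. Now $p(V_1)=r(V_1)-\beta\ge5-\beta\ge0$, contrary to \eqref{eq-gap}.
\end{subproof}

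In particular, $G$ has minimum degree at least two and $|V|\ge5$.

An anchored set $C$ \emph{spares} a vertex $t\notin C$ if $f_C(t)=1$ and, for all lists with $|L(v)|=af(v)$ for each $v\in V$, some $(L:a)$-coloring of $G[C]$ leaves at least $2a$ colors available at $t$. The main example is the following.
\begin{itemize}
\item[$(*)$] Let $tsc_1\ldots c_j$ be a path, where $0\le j\le2$, $s$ is a $3$-vertex and the others are $2$-vertices. If $j=0$, assume that $t$ is low. Then $C=\{s,c_1,\ldots,c_j\}$ spares $t$, and $p(C)\ge|C|+\alpha x(C)-2\beta$.
\end{itemize}
Indeed, the path is induced because of the girth, so $f_C(t)=1$ and $\sigma(C)=2$. We color $s$ from $L(s)\setminus L(t)$ and then color $c_1,\ldots,c_j$ greedily. If $j\ge1$, then $C$ is anchored since $c_1$ is short. If $j=0$, then $t$ has degree two, so each face incident with $t$ is incident with $s$, and again $C$ is anchored.

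\begin{claim}\label{cl-spare}
If $C$ spares $t$, then $p(C)+6<0$. If in addition $t$ is low, then $V\setminus C$ has a partition into non-empty sets $A$ and $B$ such that $t\in B$, the set $A\cup C$ is anchored,
\begin{equation}\label{eq-split}
p(C)+r(B)+\alpha e(A,B)<0,
\end{equation}
and the following hold:
\begin{itemize}
\item[(i)] no low vertex of $A$ has a neighbor in $B$;
\item[(ii)] if $B\ne\{t\}$, then $r(B)\ge6$;
\item[(iii)] if at most three edges leave $C$, then $e(A,B)\ge1$.
\end{itemize}
\end{claim}
\begin{subproof}
Obtain $f'$ from $f_C$ by raising the value at $t$ to $2$. Since $C$ spares $t$ and $(G,f)$ is not choosable, $(G-C,f')$ is not choosable. Apply Lemma~\ref{lem-irr}(b) to this pair to get a set $A$, and let $B=V\setminus(A\cup C)$. The functions $f'$ and $f_C$ have the same short vertices, so $T'=(G[A],f',U\cap A)$ is a canvas. It is smaller than $T$, since $t$ has a neighbor in $C$. By \eqref{eq-q}, $T'$ has a short vertex, and this vertex is short in $T$ or has a neighbor in $C$. As $G[A]$ is connected, $A\cup C$ is anchored. In particular $r(B)\ge0$.

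Let $\tau=1$ if $t\in A$ and $\tau=0$ otherwise. The excess of $v\in A$ in $T'$ is $x(v)-|N(v)\cap B|$, decreased by one more if $v=t$. It is non-negative, which proves (i) and shows that $t\in B$ if $t$ is low. The slack of $A$ in $T'$ exceeds its slack in $T/C$ by $\tau$. Thus \eqref{eq-add} gives
\begin{align*}
p(T)&=p(C)+p_{T/C}(A)+r(B)\\
&=p(C)+p(T')+\alpha e(A,B)+(\alpha+\beta)\tau+r(B).
\end{align*}
Since $p(T)<5\le p(T')$, we obtain \eqref{eq-split}. If $t\in A$, we also obtain $p(C)+6<0$, and there is nothing more to prove.

Suppose that $t\in B$. The set $\{t\}$ has slack at most $0$ in $T/(A\cup C)$, and $A\cup C\cup\{t\}$ is anchored. So if $B\ne\{t\}$, then $r(B)\ge1+r(B\setminus\{t\})\ge6$ by \eqref{eq-add} and \eqref{eq-gap}, which is (ii). If $B=\{t\}$, then $e(A,B)=\deg_{G-C}(t)\ge f_C(t)=1$ and $r(B)\ge1+\beta$. In both cases \eqref{eq-split} implies $p(C)+6<0$. Finally, if $e(A,B)=0$, then by Claim~\ref{cl-basic} each of $A$ and $B$ sends at least two edges to $C$. This proves (iii).
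\end{subproof}

We apply Claim~\ref{cl-spare} to short paths.

\begin{claim}\label{cl-232}
Let $tsw$ be a path with $f(t)=f(w)=2$ and $f(s)=3$. Then $t$ has degree two, and its neighbor other than $s$ is both a $3$-vertex and a cutvertex of $G$.
\end{claim}
\begin{subproof}
The set $\{s,w\}$ spares $t$ by $(*)$, so $8+\alpha x(\{s,w\})<2\beta\le8+\alpha$ by Claim~\ref{cl-spare}. Hence $s$ and $w$ are low, and by symmetry so is $t$. Let $y$ be the other neighbor of $t$; note that $y\ne w$.

Take $A$ and $B$ for $C=\{s,w\}$ and $t$. Exactly three edges leave $C$. If $y$ were low, then $y\in B$ by (i), and by (ii) and (iii) the left side of \eqref{eq-split} would be at least $(2-2\beta)+6+\alpha\ge0$. Thus $y$ is high.

If $f(y)=2$, then $\{s,t,y\}$ spares $w$ and $p(\{s,t,y\})+6\ge9+\alpha-2\beta>0$, which is impossible. Hence $f(y)=3$, and $\{y\}$ spares $t$. Now take $A$ and $B$ for $C=\{y\}$. We have $s\in B$ by (i), so (ii) and \eqref{eq-split} give $\alpha e(A,B)<2\beta-7-\alpha\le1$. Therefore $e(A,B)=0$, and $y$ is a cutvertex.
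\end{subproof}

\begin{claim}\label{cl-low}
Let $stt's'$ be a path in which $s$ is a $3$-vertex and $t$ and $t'$ are low $2$-vertices. Then $s$ is low and $s'$ is high.
\end{claim}
\begin{subproof}
Take $A$ and $B$ for the set $C=\{s\}$, which spares $t$. By (i), $t'\in B$. Suppose that $B\ne\{t,t'\}$. The set $\{t,t'\}$ has slack at most $0$ in $T/(A\cup C)$, so $r(B)\ge2+r(B\setminus\{t,t'\})\ge7$. By (iii), $x(s)+e(A,B)\ge1$. The left side of \eqref{eq-split} is then at least $8+\alpha-2\beta\ge0$, a contradiction.

Hence $B=\{t,t'\}$. Then $s'\in A$, and $s'$ is high by (i). Moreover, $e(A,B)=1$ and $r(B)\ge2+\beta$. So \eqref{eq-split} gives $\alpha x(s)<\beta-3-\alpha=4\eps<1$, and $s$ is low.
\end{subproof}

\begin{claim}\label{cl-222}
No path consists of three $2$-vertices, and every edge joining two $2$-vertices has a high end.
\end{claim}
\begin{subproof}
Let $P$ be the vertex set of a path of three $2$-vertices. It is anchored and $\sigma(P)=1$, so $3+\alpha x(P)-\beta<0$ by \eqref{eq-gap}. Hence $x(P)\le1$.

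Suppose that $x(P)=1$. Then three edges leave $P$, and by the girth assumption their other ends form a set $N$ of size three. If $z\in N$ were a $2$-vertex, then $p(P\cup\{z\})\ge4+\alpha-\beta\ge0$, contrary to \eqref{eq-gap}. So $N$ consists of $3$-vertices and is disjoint from $U$. Each vertex of $P$ is adjacent to a $2$-vertex, and thus cannot play the role of $t$ in Claim~\ref{cl-232}. Consequently, no vertex of $N$ is adjacent to a $2$-vertex outside $P$. Furthermore, adjacent vertices of $N$ must be attached to opposite ends of the path, so a path on three vertices in $G[N]$ would give a $4$-cycle. It follows that
$$T'=(G-P,\;f_P,\;(U\setminus P)\cup N)$$
is a canvas, and $r(V\setminus P)=p(T')+3\eps\ge5+3\eps$. Since $P\not\subseteq U$, we also have $p(P)\ge3+\eps+\alpha-\beta=-3\eps$. Adding these gives $p(T)\ge5$, a contradiction.

Thus every path $tt's'$ of three $2$-vertices consists of low vertices. By Claim~\ref{cl-low}, the other neighbor $s$ of $t$ is a $2$-vertex, so $stt'$ is again such a path. Continuing in this way, we find that $G$ is a cycle of $2$-vertices. But then $\sigma(V)=0$ and $p(T)\ge|V|\ge5$. This proves the first assertion.

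If two low $2$-vertices $t$ and $t'$ are adjacent, then their other neighbors $s$ and $s'$ are therefore $3$-vertices. Claim~\ref{cl-low}, applied to $stt's'$ and to its reverse, shows that $s$ is both low and high, which is absurd.
\end{subproof}

\begin{claim}\label{cl-six}
There is no path $v_1\ldots v_6$ in which $v_1$, $v_2$, $v_5$ and $v_6$ are $2$-vertices.
\end{claim}
\begin{subproof}
By Claim~\ref{cl-222} and the girth assumption, such a path is induced and $v_3$ and $v_4$ are $3$-vertices. The anchored set $C=\{v_1,v_2,v_4,v_5,v_6\}$ spares $v_3$. Indeed, we color $v_1$ and $v_2$, reserve $2a$ colors still available at $v_3$, color $v_4$ avoiding them, and color $v_5$ and $v_6$ greedily. We have $\sigma(C)=3$, and $x(C)\ge2$ by Claim~\ref{cl-222}. Hence $p(C)+6\ge11+2\alpha-3\beta=0$, contrary to Claim~\ref{cl-spare}.
\end{subproof}

It remains to apply Euler's formula. Let $H$ be a block of $G$ containing at most one cutvertex of $G$; it is $2$-connected by Claim~\ref{cl-basic}. Let $Z$ be the set of $2$-vertices of $H$ which are not cutvertices of $G$. If two vertices of $Z$ had a common neighbor, it would be a $3$-vertex by Claim~\ref{cl-222}. By Claim~\ref{cl-232}, their other neighbors would be cutvertices. These lie in $H$ and are distinct as $G$ has no $4$-cycle, which is impossible. Together with Claim~\ref{cl-six}, this shows that $Z$ is sparse in $H$. We now find a smaller canvas with $p^0<5$. This contradicts the choice of $T$, whichever parameters were fixed at the start.

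Suppose first that $G$ is not $2$-connected, so that there are at least two choices for $H$. If $F_1\ne F_2$, then some cycle $K$ of $G$ separates $F_1$ from $F_2$, and we choose $H$ not to contain $K$. Let $y$ be the cutvertex in $H$, and let $d=\deg_H(y)$. When $F_1\ne F_2$, the connected graph $H-y$ is disjoint from $K$ and so lies on one side of it. Thus in any case $Z$ is covered by the boundary of a single face of $H$. Let $T'=T/(V\setminus V(H-y))$. Its short vertices are the vertices of $Z$ and the neighbors of $y$ in $H$. They lie on two faces of $H-y$, so $T'$ is a canvas. By \eqref{eq-p0} and Lemma~\ref{lem-sparse} with $j=1$,
$$p^0(T')=9(|E(H)|-d)-15(|V(H)|-1)+7(|Z|+d)\le-2d<5.$$

Hence $G=H$, and $Z$ is the set of all short vertices. Choose $v\in Z$ if possible, and otherwise let $v$ be any vertex. In either case $T/\{v\}$ is a canvas. If $v\in Z$, then $p^0(T)\le0$ by Lemma~\ref{lem-sparse} with $j\le2$, and $p^0_T(\{v\})\ge-4$. If $Z=\emptyset$, then $p^0(T)\le-15$ by \eqref{eq-euler}, and $p^0_T(\{v\})\ge-9$. In both cases \eqref{eq-add} gives $p^0(T/\{v\})\le4$, the final contradiction.
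\end{proof}

\section{Strong hyperbolicity}\label{sec-hyper}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G\in\GG$ be $(a,L,S)$-critical, and let $\Lambda$ be a region of perimeter $k$. Let $X$ be the set of vertices in $\Lambda$, and suppose that $n=|X|\ge1$. Since $\Lambda$ avoids the boundary of the surface, $X$ is disjoint from $S$. For $v\in X$, let $f(v)=3-|N(v)\setminus X|$.

The pair $(G[X],f)$ is irreducible. Indeed, suppose that $(G[Y],f_{X\setminus Y})$ is choosable for a non-empty set $Y\subseteq X$. As $f_{X\setminus Y}(v)=3-|N(v)\setminus Y|$ for $v\in Y$, every $(L:a)$-coloring of $G-Y$ extends to $G$. This is impossible, because $S\subseteq G-Y\subsetneq G$.

Let $m$ be the number of edges of $G$ with at least one end in $X$. Cut $\Lambda$ out of the surface, making a separate copy of a vertex for each visit of the boundary curves. The set $X$, these $m$ edges and the $k$ copies form a graph $H$ drawn in a closed disk or cylinder, which we place in the plane. Since $H$ arises from a subgraph of $G$ by splitting vertices, it has girth at least five. By \eqref{eq-euler},
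$$3m-5n\le5(k-1).$$

Each vertex $v\in X$ with $f(v)\le2$ is joined in $H$ to one of the at most two boundary circles, and each circle lies in a single face of the plane graph $H[X]=G[X]$. Hence $T=(G[X],f,\emptyset)$ is a canvas. We have $m=|E(G[X])|+q(T)$, so \eqref{eq-total} gives $x(X)\le2m-3n$ and $\sigma(X)=2n-m$. Theorem~\ref{thm-pot} with the second choice of parameters now yields
$$5\le\tfrac{21}{20}n+\tfrac75(2m-3n)-\tfrac{23}5(2n-m)=\tfrac{37}{15}(3m-5n)-\tfrac1{60}n.$$
Therefore $n<148(3m-5n)\le740(k-1)$, with a constant independent of $a$.
\end{proof}

The planar case was not assumed anywhere, and it follows at once. By \eqref{eq-euler}, \eqref{eq-p0} and Theorem~\ref{thm-pot}, no canvas has $q(T)=0$. Hence, by Lemma~\ref{lem-irr}(b), every planar graph of girth at least five is $(L:a)$-colorable from lists of size $3a$. For $a=1$, this is Thomassen's theorem~\cite{Tho95}.

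\end{document}
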